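\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\title{The Mackey analogy for quantum $\mathrm{SU}(n,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{convention}{Convention}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\eps}{\epsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

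\begin{abstract}
We prove the Mackey analogy and the Connes--Kasparov isomorphism for De Commer's $q$-deformation of $\mathrm{SU}(n,1)$, for all $n\geq1$ and all values of the parameter of the underlying quantum symmetric pair. Apart from complex groups, only $\mathrm{SL}(2,\R)$ had been treated. On the way we compute the unitary dual and the Plancherel measure. We also show that the maximal and reduced $q$-deformed group C*-algebras are KK-equivalent.
\end{abstract}

\maketitle

The tempered representations of a semisimple Lie group $G$ and the unitary representations of its Cartan motion group are described by the same parameters. This observation of Mackey was made into a theorem by Higson \cite{Higson} for complex groups and by Afgoustidis \cite{Af1,Af2} in general, and it leads to a proof of the Connes--Kasparov isomorphism. Clare, Higson and Rom\'an \cite{CHR} have since encoded it in an embedding of C*-algebras.

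De Commer \cite{DC} has attached $q$-deformed convolution algebras to every real form $G$ of a simply connected complex semisimple group. Let $U$ be the compact form and $K=G\cap U$. The part of the motion group is then played by the groupoid $G_0^\star$ of the action of $K$ on $K\backslash U$, so that $C^*(G_0^\star)=C(K\backslash U)\rtimes K$. The analogy was established in this setting by Monk and Voigt \cite{MV} for complex groups and by Gaudillot-Estrada \cite{GE} for $\mathrm{SL}(2,\R)\cong\mathrm{SU}(1,1)$. The latter work relies on the results of \cite{DCDT1,DCDT2,DCind}. To our knowledge, the irreducible representations have not been determined for any other non-compact simple group; see \cite{GE2}.

In this paper we treat the whole family $G=\mathrm{SU}(n,1)$. Its quantization depends on a further real parameter $a$, which we leave arbitrary. The case studied in \cite{GE} is $n=1$, $a=0$. We write $C^*_q(G)$ and $C^*_{q,r}(G)$ for the maximal and reduced C*-algebras.

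\begin{maintheorem}
Let $G=\mathrm{SU}(n,1)$ with $n\geq1$, let $a\in\R$ and $0<q<1$.
\begin{enumerate}[label=(\roman*)]
\item As $q$ varies, the algebras $C^*_{q,r}(G)$ form a continuous field over $(0,1]$ with fiber $C^*(G_0^\star)$ at $1$. It is the mapping cone field of an embedding $\alpha:C^*(G_0^\star)\hookrightarrow C^*_{q,r}(G)$.
\item There is a unique bijection from the spectrum of $C^*_{q,r}(G)$ to that of $C^*(G_0^\star)$ which sends every $\Pi$ to a subrepresentation of $\Pi\circ\alpha$. It is continuous, and its inverse is not.
\item The embedding $\alpha$ is a KK-equivalence.
\item The quotient map $C^*_q(G)\to C^*_{q,r}(G)$ is a KK-equivalence.
\end{enumerate}
\end{maintheorem}

Statements (i)--(iii) extend the results of \cite[\S4]{GE}. Statement (iv) has no counterpart there. It is a quantum form of the K-amenability of $\mathrm{SU}(n,1)$, proved by Julg and Kasparov \cite{JK}.

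Most of the work goes into the representation theory. We first obtain formulas of Gelfand--Tsetlin type, analogous to those of Gelfand and Graev \cite{GG}, from a central polynomial inspired by the classical characteristic identities \cite{Gould}. We then compute the Plancherel measure. The idea is that suitable alternating sums over neighboring $K$-types are carried by a line, where they can be identified from their moments. This is a variant of the use of the Dirac index in \cite{AS}. The passage from the spectrum to the embedding $\alpha$ follows \cite{CHR,GE}, and the reduction of (iii) to a multiplicity matrix is in the spirit of \cite{BHY}.

One expects (i)--(iii) to hold for every $G$. We do not prove this: our method uses that $K$-types occur with multiplicity at most one. Nor do we revisit the undeformed Mackey field, which forms one edge of the two-parameter family of \cite{GE}.

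Section 1 sets up the algebras and their $K$-types. Section 2 describes the irreducible representations, and Section 3 decides which of them are tempered. The theorem is proved in Section 4.

Throughout, $U=\mathrm{SU}(n+1)$, $K=\mathrm{S}(\mathrm{U}(1)\times\mathrm{U}(n))$, and $0<q<1$ unless $q=1$ is mentioned. We write $(z;q^2)_m=\prod_{i=0}^{m-1}(1-q^{2i}z)$ and $\Delta(z_0,\dots,z_r)=\prod_{i<j}(z_j-z_i)$.

\section{The quantization of $\mathrm{SU}(n,1)$}

\subsection{Convolution algebras}
Let $V=\C^{n+1}$, with matrix units $e_{ij}$ for $0\leq i,j\leq n$. Consider the self-adjoint operators
\begin{gather*}
T=q\sum_i e_{ii}\otimes e_{ii}+\sum_{i\neq j}e_{ij}\otimes e_{ji}+(q-q^{-1})\sum_{i>j}e_{ii}\otimes e_{jj},\\
J=\sum_{0<i<n}e_{ii}+(1-q^{2a})e_{nn}+q^a(e_{0n}+e_{n0}).
\end{gather*}
The first satisfies the braid relation and $(T-q)(T+q^{-1})=0$. The second has eigenvalues $-q^{2a}$ and $1$, with multiplicities $1$ and $n$. Moreover $1\otimes J$ commutes with $T(1\otimes J)T$.

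Let $\cO$ be the Hopf $\ast$-algebra of quantum $U$, with $V$ as vector representation and $T$ as an intertwiner, and let $\Phi$ be its Haar state. A finite-dimensional unitary representation $W$ is given by a unitary $u_W\in\operatorname{End}(W)\otimes\cO$. Let $\cB\subset\cO$ be the right coideal $\ast$-subalgebra generated by the entries of $u_V^*Ju_V$. These are the quantum projective spaces of \cite{DN}. They correspond to the quantum symmetric pairs of type AIV, with $a$ as the free parameter \cite{Letzter,DCM}. We need the following fact from \cite[\S3]{DN} (see also \cite{NDS,DS}): every irreducible $W$ has the same multiplicity in $\cB$ as in the algebra of regular functions on $K\backslash U$.

We now recall the constructions of \cite{DCDT2,DC}. The stabilizer coideal $R_q(K)$ of $\cB$ is a direct sum of matrix algebras. Its simple modules, called $K$-types, are the constituents of the restrictions of the representations $W$. We write $\Hom_K$ for spaces of $R_q(K)$-linear maps. If $E$ is an $R_q(K)$-module then so is $W\otimes E$, and Frobenius reciprocity holds. A map $f:W\to W'$ is $R_q(K)$-linear exactly when the entries of $u_{W'}^*fu_W$ lie in $\cB$. By the fact just quoted,
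\begin{equation}\label{dims}
\dim\Hom_K(W,W')\text{ has its classical value for all }W,W'.
\end{equation}

Let $\cE=\cO\otimes R_q(K)$ be the $\ast$-algebra defined by the commutation rule $\psi b=\langle\psi_{(1)},b_{(2)}\rangle b_{(1)}\psi_{(2)}$. This rule says that, for every $\cE$-module $H$, the operator $u_W$ on $W\otimes H$ intertwines the tensor product action of $R_q(K)$ with its action on the second factor alone. The modules $\cO\otimes E$, with the inner product given by $\Phi$, form a faithful family of unitary $\cE$-modules.

The $q$-deformed Hecke algebra of $G$ is the subalgebra
$$R_q(\mathfrak g,K)=\cB\otimes R_q(K)\subset\cE,$$
and $C^*_q(G)$ is its enveloping C*-algebra. The regular representation is a direct sum of copies of the completions of the $\cB\otimes E$, where $E$ runs over the $K$-types. It defines $C^*_{q,r}(G)$, whose irreducible representations we call tempered. All this makes sense for $q=1$, where both completions are $C^*(G_0^\star)$.

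\subsection{The $K$-types}
Let $\cP$ be the set of $\beta=(\beta_0,\dots,\beta_n)\in\Z^{n+1}$ with $\beta_1\geq\dots\geq\beta_n$. It is stable under coordinatewise minimum and maximum. Let $\eps_0,\dots,\eps_n$ be the standard basis of $\Z^{n+1}$, let $\mathbf 1=\sum\eps_j$ and $|\beta|=\sum\beta_j$. To $\beta$ we attach the numbers
$$l_0=\beta_0+a,\quad \kappa_0=-q^{2l_0},\qquad l_j=\beta_j-j+1,\quad\kappa_j=q^{2l_j}\quad(j\geq1),$$
so that $\kappa_0<0<\kappa_1<\dots<\kappa_n$. For $i\neq j$ we put
$$f_{ij}=\frac{q\kappa_j-q^{-1}\kappa_i}{\kappa_j-\kappa_i}.$$
Then $f_{ij}\geq0$ and $f_{ij}+f_{ji}=q+q^{-1}$. We have $f_{ij}=0$ exactly when $j=i+1\geq2$ and $\beta_i=\beta_j$.

\begin{lemma}\label{Ktypes}
The $K$-types $E_\beta$ are indexed by $\cP$ modulo $\Z\mathbf 1$ and have the classical dimensions. The module $V\otimes E_\beta$ is the sum of the $E_{\beta+\eps_j}$ with $\beta+\eps_j\in\cP$. One can choose isometries $\iota_j(\beta):E_{\beta+\eps_j}\to V\otimes E_\beta$, for $\beta\in\cP$, such that the maps $|i,j\rangle=(1\otimes\iota_i(\beta))\iota_j(\beta+\eps_i)$ satisfy
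\begin{equation}\label{seminormal}
T|j,j\rangle=q|j,j\rangle,\qquad T|i,j\rangle=(f_{ij}-q^{-1})|i,j\rangle+\sqrt{f_{ij}f_{ji}}\,|j,i\rangle\quad(i\neq j).
\end{equation}
Here a map involving a weight outside $\cP$ is zero. The lemma also holds for $q=1$, with the limiting values of the $f_{ij}$.
\end{lemma}

\begin{proof}
Let $J$ act on the last factor of $V^{\otimes r}$ and $T$ on adjacent factors. This gives a $\ast$-representation of the Hecke algebra $\mathsf H_r$ of type $B_r$ which commutes with $R_q(K)$. The eigenvalues of $J$ have opposite signs, so Hoefsmit's theorem \cite{Hoefsmit,Ram} applies for $0<q\leq1$. It says that $\mathsf H_r$ is semisimple, with simple modules $S^\beta$ indexed by pairs of partitions of total size $r$. They have orthonormal bases of standard tableaux, adapted to $\mathsf H_{r-1}\subset\mathsf H_r$, on which $T$ acts as in \eqref{seminormal}.

All these matrices are continuous in $q$. Hence the dimension of the multiplicity space $E_\beta=\Hom_{\mathsf H_r}(S^\beta,V^{\otimes r})$ does not depend on $q$. At $q=1$ this space is the representation of $\mathrm U(1)\times\mathrm U(n)$ with highest weight $\beta$, and it is zero unless the partitions have at most $1$ and $n$ rows. By \eqref{dims}, the image of $\mathsf H_r$ is therefore the whole commutant of $R_q(K)$. So the non-zero $E_\beta$ with $|\beta|=r$ are simple and inequivalent. The inclusions $S^\beta\subset S^{\beta+\eps_j}$ induce the $\iota_j(\beta)$.

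The antisymmetrizer on $n+1$ factors only adds boxes in distinct rows, so $E_\beta\cong E_{\beta+\mathbf 1}$. There are no other equivalences, because $\Hom_K(V^{\otimes r},V^{\otimes r'})=0$ unless $n+1$ divides $r-r'$. Finally, the $f_{ij}$ are invariant under $\beta\mapsto\beta+\mathbf 1$. We can thus choose the isometries on all weights with entries at least $-m$, for any $m$, and then on all of $\cP$ by compactness.
\end{proof}

\section{The irreducible representations}

The relations in $R_q(\mathfrak g,K)$ become much simpler in a Morita equivalent algebra. Classically, it is obtained by replacing projective space by the sphere $S^{2n+1}$.

\subsection{Raising and lowering operators}
A \emph{label} is a pair $s=(\beta,k)\in\cP\times\Z$ with $0\leq|\beta|-k\leq n$. Labels correspond bijectively to pairs consisting of a $K$-type and an integer $k$, called the \emph{level}. We put
$$s+\eps_j=(\beta+\eps_j,k+1),\qquad\omega=q^{2(k+a)},\qquad b_k=\frac{q-q^{-1}}{1+\omega}.$$

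The $K$-types $E_{k\eps_0}$ are one-dimensional, so we may regard $\iota_0(k\eps_0)$ as a unit vector $\xi_k\in V$. For a unitary $\cE$-module $H$, the operator $Y_k=u_V^*(\xi_k\otimes1):H\to V\otimes H$ is an $R_q(K)$-linear isometry. Choose minimal projections $p_\beta\in R_q(K)$ and identify $p_\beta H$ with $\Hom_K(E_\beta,H)$. Let $x_j(s)\in p_{\beta+\eps_j}\cE p_\beta$ be the element which acts in every $H$ by
$$x_j(s)\eta=Y_k^*(1\otimes\eta)\iota_j(\beta).$$
Equivalently, $Y_k\eta=\sum_j(1\otimes x_j^*\eta)\,\iota_j(\gamma-\eps_j)$ for $\eta\in\Hom_K(E_\gamma,H)$.

\begin{definition}
Consider finite matrices over $\cE$ indexed by labels. Let $1_s$ have the single entry $p_\beta$ at $(s,s)$, and place $x_j(s)$ at $(s+\eps_j,s)$. We denote by $\cR_q$ the $\ast$-algebra which these elements generate.
\end{definition}

\begin{convention}
We omit the argument of $x_j$ when it is clear, and a word passing through a non-label is zero. The integer $D=|\beta|-k-n(n+1)/2$ takes $n+1$ values and splits $\cR_q$ into as many blocks. We work in one block at a time. A label is then the same as a point $l=(l_0,\dots,l_n)$ of $(a+\Z)\times\Z^n$ with $l_1>\dots>l_n$, and $\omega=q^{2(l_0+\dots+l_n-n-D)}$.
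\end{convention}

\begin{proposition}\label{relations}
Let $s$ be a label of level $k$, at which all coefficients are evaluated, and let $i\neq j$. Then:
\begin{enumerate}[label=(\alph*)]
\item $\sum_jx_jx_j^*=1_s$ at $s$;
\item $\sqrt{f_{ji}}\,x_jx_i=\sqrt{f_{ij}}\,x_ix_j$ from $s$ to $s+\eps_i+\eps_j$;
\item $(q-b_k)\,x_i^*x_j=\sqrt{f_{ij}f_{ji}}\,x_jx_i^*$ from $s+\eps_i$ to $s+\eps_j$;
\item if $s+\eps_j$ is a label, then at $s$ we have
$$b_{k-1}+(q-b_{k-1})\,x_j^*x_j=\sum_{m=0}^n\frac{(q-q^{-1})\kappa_j}{\kappa_j-q^{-2}\kappa_m}\,x_mx_m^*.$$
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{seminormal} for $\beta=k\eps_0$, the vector $\xi_{k+1}\otimes\xi_k$ lies in the $q$-eigenspace of $T$. The compression $(1\otimes\xi_k)^*T(1\otimes\xi_k)$ acts on the two summands of $V\otimes E_{(k+1)\eps_0}$ by $q$ and by $f_{01}-q^{-1}=b_k$. Since $T$ commutes with $u_{V\otimes V}$, we obtain
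\begin{gather*}
T(1\otimes Y_k)Y_{k+1}=q(1\otimes Y_k)Y_{k+1},\\
(1\otimes Y_k)^*T(1\otimes Y_k)=b_k+(q-b_k)Y_{k+1}Y_{k+1}^*.
\end{gather*}
Relation (a) is $Y_{k-1}^*Y_{k-1}=1$. Next, $x_jx_i\eta=Y_{k+1}^*(1\otimes Y_k^*)(1\otimes1\otimes\eta)|i,j\rangle$. So the first identity and \eqref{seminormal} give $f_{ji}x_jx_i=\sqrt{f_{ij}f_{ji}}\,x_ix_j$. Here $f_{ji}>0$ if $s+\eps_i$ is a label, and (b) follows by symmetry in $i$ and $j$.

Now take the matrix coefficient of the second identity between the elements $(1\otimes\eta')\iota_i(\gamma-\eps_i)$ and $(1\otimes\eta)\iota_j(\gamma-\eps_j)$, allowing $i=j$. We get
$$\sum_{m,m'}\langle m',i|T|m,j\rangle\,x_{m'}x_m^*=b_k\delta_{ij}+(q-b_k)x_i^*x_j,$$
where the sum is over pairs with $\eps_m+\eps_j=\eps_{m'}+\eps_i$. For $i\neq j$ only $(m,m')=(i,j)$ contributes, which gives (c). For $i=j$ we have $m=m'$, and we get (d) after replacing $k$ by $k-1$.
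\end{proof}

\subsection{The central polynomial}
For each label $s$, define a polynomial with self-adjoint coefficients in $1_s\cR_q1_s$ by
$$Z_s(y)=\prod_{i=0}^n(y-q^{-2}\kappa_i)\Big((1+q^2\omega^{-1})\sum_{j=0}^n\frac{y\,x_jx_j^*}{y-q^{-2}\kappa_j}-q^2\omega^{-1}\Big).$$
It is monic of degree $n+1$ by (a), and $(-1)^{n+1}Z_s(0)=q^{2D}$. We also put
$$c_j(s)=(1+\omega^{-1})\,\kappa_j\prod_{i\neq j}(\kappa_j-q^{-2}\kappa_i),$$
which is non-zero if $s+\eps_j$ is a label.

\begin{proposition}\label{central}
If $s$ and $s+\eps_j$ are labels and $\kappa_j=\kappa_j(s)$, then
\begin{equation}\label{GT}
Z_s(\kappa_j)=c_j(s)\,x_j^*x_j,\qquad Z_{s+\eps_j}(\kappa_j)=c_j(s)\,x_jx_j^*,
\end{equation}
and $Z_{s+\eps_j}(y)\,x_j=x_jZ_s(y)$. If $s+\eps_j$ is not a label then $Z_s(\kappa_j)=0$. If $s-\eps_j$ is not a label then $Z_s(q^{-2}\kappa_j)=0$.
\end{proposition}

\begin{proof}
The second formula in \eqref{GT} and the last assertion are read off from the definition. If $s+\eps_j$ is not a label, then $\kappa_j=q^{-2}\kappa_{j-1}$ and $s-\eps_{j-1}$ is not a label, so $Z_s(\kappa_j)=0$. The first formula in \eqref{GT} is (d) multiplied by $(1+q^2\omega^{-1})/(q-q^{-1})$. Indeed, this factor turns $b_{k-1}$ into $q^2\omega^{-1}$ and $q-b_{k-1}$ into $(1+\omega^{-1})/(1-q^{-2})$.

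The two sides of the commutation relation have the same leading term, so it suffices to compare them at the $n+1$ points $q^{-2}\kappa_i(s+\eps_j)$. For $i=j$ we use \eqref{GT}. For $i\neq j$ the claim reads
$$(1+\omega^{-1})(\kappa_i-q^2\kappa_j)\,x_ix_i^*x_j=(1+q^2\omega^{-1})(\kappa_i-\kappa_j)\,x_jx_ix_i^*.$$
If $s-\eps_i+\eps_j$ is not a label, both sides vanish, the right one by (b). Otherwise $s-\eps_i$ is a label, and (b) and (c) at this label give
$$(q-b_{k-1})\,x_ix_i^*x_j=f_{ji}(s-\eps_i)\,x_jx_ix_i^*.$$
We conclude with the equalities
\[
f_{ji}(s-\eps_i)=q\,\frac{\kappa_i-\kappa_j}{\kappa_i-q^2\kappa_j},\qquad q-b_{k-1}=q\,\frac{1+\omega^{-1}}{1+q^2\omega^{-1}}.\qedhere
\]
\end{proof}

From now on we write $Z$ for this central polynomial.

\begin{lemma}\label{Morita}
Each space $1_{s'}\cR_q1_s$ is generated by a single word over the coefficients of $Z$. In particular $1_s\cR_q1_s$ is commutative. Moreover,
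\begin{equation}\label{level0}
R_q(\mathfrak g,K)\cong\bigoplus_{s,s'\text{ of level }0}\Hom(E_\beta,E_{\beta'})\otimes1_{s'}\cR_q1_s,
\end{equation}
and $C^*_q(G)$ is Morita equivalent to the enveloping C*-algebra $C^*(\cR_q)$.
\end{lemma}

\begin{proof}
By (b), (c) and their adjoints, two adjacent letters with distinct indices in a non-zero word can be interchanged at the cost of a positive scalar. We sort the letters by index and use \eqref{GT} to remove the pairs $x_jx_j^*$ and $x_j^*x_j$. This proves the first assertion.

The algebra $\cB$ is generated by the entries of $Y_0Y_0^*$, which is a spectral projection of $u_V^*Ju_V$. The blocks of this projection are the elements $x_i^*x_j$ between labels of level $0$. These elements also generate the level $0$ part of $\cR_q$. Indeed, the coefficients of $Z$ are obtained from the $x_j^*x_j$ by interpolation, and the remaining letters of a word can be made to alternate. This gives \eqref{level0}.

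Summing the residues of $Z(y)/(y\prod_i(y-\kappa_i))$, we find
$$(1+\omega^{-1})\sum_j\Big(\prod_{i\neq j}q^{-1}f_{ij}\Big)x_j^*x_j=(1+q^{-2n}\omega^{-1})1_s.$$
Together with (a), this shows that every $1_s$ is a finite positive combination of elements $\phi\phi^*$, where $\phi$ is a word starting at level $0$. Hence every $\ast$-representation of the level $0$ corner induces one of $\cR_q$ which extends it, and this corner is full.
\end{proof}

\subsection{Boxes}
We also use the letter $Z$ for a real monic polynomial of degree $n+1$ whose roots have product $q^{2D}$. An integer $\tau$ is a \emph{cut} of $Z$ if $Z(q^{2\tau})=0$. An element $\tau\in a+\Z$ is a \emph{negative cut} if $Z(-q^{2\tau})=0$. Separating $\tau$ from $\tau+1$, the cuts divide $\Z$ into intervals, and the negative cuts do the same for $a+\Z$. A \emph{box} of $Z$ is a set of labels $I_0\times I_1\times\dots\times I_n$, where $I_0$ is one of the intervals of $a+\Z$ and $I_1>\dots>I_n$ are distinct intervals of $\Z$. An \emph{arrow} of a box is a pair $(s,s+\eps_j)$ of its elements. We attach to it the non-zero number
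$$p_j(s,Z)=Z(\kappa_j)/c_j(s).$$

\begin{proposition}\label{irreps}
Every irreducible $\ast$-representation of $\cR_q$ has the form $\Pi(Z,\Gamma)$ for a unique polynomial $Z$ and box $\Gamma$ of $Z$. This means that it acts on $\ell^2(\Gamma)$, with $1_s$ the projection onto $\C\delta_s$ and
$$x_j\delta_s=\sqrt{p_j(s,Z)}\,\delta_{s+\eps_j}.$$
Conversely, suppose that $Z$ defines a character of $1_s\cR_q1_s$ and that $s$ lies in the box $\Gamma$. Then $\Pi(Z,\Gamma)$ exists if and only if $p_j>0$ on all arrows of $\Gamma$.
\end{proposition}

\begin{proof}
In an irreducible representation every $1_s$ has rank at most one, by Lemma \ref{Morita}, and $Z$ is scalar. By Proposition \ref{central}, $x_j(s)$ acts by zero on an occurring label $s$ exactly when $Z(\kappa_j)=0$, and similarly for $x_j^*$. So the labels which occur form a box, and $|x_j|^2=p_j$. By (b), the two paths around a square of the box have the same phase. The phases can therefore be removed by rescaling the basis.

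For the converse, Lemma \ref{Morita} shows that the character is a positive functional on $\cR_q$ if it is non-negative on $\phi^*\phi$ for all words $\phi$ starting at $s$. This value is the product of the $p_j$ along $\phi$, or zero if $\phi$ leaves $\Gamma$. Since $\|x_j\|\leq1$ by (a), the GNS construction applies.
\end{proof}

For a sequence of integers $t=(t_2>\dots>t_n)$, empty if $n=1$, we put
\begin{gather*}
\sigma=\sigma(t)=\tfrac12\Big(D-\sum t_j\Big),\qquad\Gamma_t=\{l:l_1>t_2\geq l_2>\dots>t_n\geq l_n\},\\
Z_{t,w}(y)=(y-q^{2\sigma}w)(y-q^{2\sigma}w^{-1})\prod_{j=2}^n(y-q^{2t_j})\qquad(w+w^{-1}\in\R).
\end{gather*}
The $Z_{t,w}$ form a real line $L_t$. Every box of $Z$ lies in some $\Gamma_t$ with $Z\in L_t$. A count of signs shows that, for $s$ and $s+\eps_j$ in $\Gamma_t$,
\begin{equation}\label{sign}
p_j(s,Z_{t,w})\text{ is a positive multiple of }(\kappa_j-q^{2\sigma}w)(\kappa_j-q^{2\sigma}w^{-1}).
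\end{equation}

\section{The Plancherel measure}

\subsection{The canonical trace}
Let $\varphi_s$ be the state on $1_s\cR_q1_s$ defined by $(\Phi\otimes\id)(x)=\varphi_s(x)p_\beta$. It is the vector state of $1\otimes\id\in\Hom_K(E_\beta,\cO\otimes E_\beta)$. We put
$$h_r(\omega)=\prod_{i=0}^{r-1}(\omega^{-1}+q^{2i}),\qquad\mu_s=\Delta(\kappa_0,\dots,\kappa_n)\,h_n(\omega)\,\varphi_s.$$

\begin{lemma}\label{trace}
The functional $\mu=\sum_s\mu_s$ is a positive trace on $\cR_q$, and
\begin{equation}\label{row}
\varphi_s\big((x_0^m)^*x_0^m\big)=\frac{(q^2;q^2)_m}{(q^{2n+2};q^2)_m}\prod_{i=0}^{m-1}\frac{\omega^{-1}+q^{2(n+i)}}{\omega^{-1}+q^{2i}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $W$ be irreducible and $\xi\in W$. The orthogonality relations say that $(\id\otimes\Phi)(u_W^*\xi\xi^*u_W)$ is the scalar $\langle\xi,\delta\xi\rangle/\dim_qW$, where $\delta$ is the positive grouplike element whose trace is the quantum dimension. Taking $\xi=\xi_k$, we see that $\varphi_s(x_j^*x_j)$ is a constant $\gamma_k$, depending only on $k$, whenever $s+\eps_j$ is a label. Proposition \ref{central} then gives the values of $\varphi_s(Z(y))$ at all the points $\kappa_j$. By interpolation,
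\begin{equation}\label{mean}
\varphi_s(Z(y))=\lambda\prod_i(y-q^{-2}\kappa_i)+(1-\lambda)\prod_i(y-\kappa_i),\qquad\lambda=\gamma_k\frac{1+\omega^{-1}}{1-q^{-2}}.
\end{equation}
Setting $y=0$, we obtain
$$\lambda=-\frac{q^2(\omega^{-1}+q^{2n})}{1-q^{2n+2}},\qquad\gamma_k=\frac{1-q^2}{1-q^{2n+2}}\cdot\frac{\omega^{-1}+q^{2n}}{\omega^{-1}+1}.$$

Next take $\xi=\xi_{k+m-1}\otimes\dots\otimes\xi_k$, which lies in the symmetric power $S^mV$. By \eqref{seminormal}, the copy of $E_{\beta+m\eps_0}$ in $V^{\otimes m}\otimes E_\beta$ lies in $S^mV\otimes E_\beta$. So the left side of \eqref{row} equals $\gamma_k\cdots\gamma_{k+m-1}(\dim_qV)^m/\dim_qS^mV$. As $\dim_qS^mV=q^{-nm}(q^{2n+2};q^2)_m/(q^2;q^2)_m$, this is \eqref{row}.

It remains to prove that $\mu_s(yx_j)=\mu_{s+\eps_j}(x_jy)$ for $y\in1_s\cR_q1_{s+\eps_j}$. Let $\cO_{k',k}\subset\cO$ be the span of the entries of all $fu_W$ with $f\in\Hom_K(W\otimes E_{k\eps_0},E_{k'\eps_0})$. We have $\cO_{k'',k'}\cO_{k',k}\subset\cO_{k'',k}$, and $\cO_{k',k}^*=\cO_{k,k'}$ by Frobenius reciprocity. Hence $y\in\cO_{k,k+1}\otimes R_q(K)$. By orthogonality, both sides only depend on the $\overline V$-isotypic component of $y$. This component lies in the space
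$$\Hom_K(\overline V\otimes E_{(k+1)\eps_0},E_{k\eps_0})\otimes\Hom_K(E_\beta,\overline V\otimes E_{\beta+\eps_j}),$$
which is one-dimensional and spanned by $x_j^*$. We may thus assume $y=x_j^*$. By \eqref{GT} and \eqref{mean},
$$\frac{\varphi_s(x_j^*x_j)}{\varphi_{s+\eps_j}(x_jx_j^*)}=\frac{\varphi_s(Z(\kappa_j))}{\varphi_{s+\eps_j}(Z(\kappa_j))}=\frac{h_n(q^2\omega)}{h_n(\omega)}\prod_{i\neq j}\frac{q^2\kappa_j-\kappa_i}{\kappa_j-\kappa_i},$$
and this is the ratio of the normalizing factors of $\mu_{s+\eps_j}$ and $\mu_s$.
\end{proof}

Let $C^*_r(\cR_q)$ be the completion in the GNS representation of $\mu$. We regard $\mu_s$ as a compactly supported measure on the space of polynomials $Z$. Because $\mu$ is a trace, the spectrum of $1_sC^*_r(\cR_q)1_s$ is the support of $\mu_s$. The regular representation of $G$ is made of the GNS representations of the $\varphi_s$ with $s$ of level $0$. So \eqref{level0} also identifies $C^*_{q,r}(G)$ with an amplification of a full corner of $C^*_r(\cR_q)$. In particular, \emph{if $s\in\Gamma$, then $\Pi(Z,\Gamma)$ is tempered exactly when $Z$ lies in the support of $\mu_s$.}

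\subsection{Alternating sums}
We extend $l\mapsto\mu_l$ to $(a+\Z)\times\Z^n$ so that it is antisymmetric in $l_1,\dots,l_n$. For $j\geq1$ we write $(\partial_j\mu)_l=\mu_l-\mu_{l+\eps_j}$. Then
\begin{equation}\label{diff}
Z(\kappa_j)\,(\partial_j\mu)_l=0.
\end{equation}
If both $l$ and $l+\eps_j$ are labels, this is the trace property combined with \eqref{GT}. If only one of them is, it is the last part of Proposition \ref{central}. The general case follows by permuting coordinates.

Fix $t$, $l_0\in a+\Z$ and $l_1\in\Z$, and let $l=(l_0,l_1,t_2,\dots,t_n)$. By \eqref{diff}, the signed measure
$$\nu=(\partial_2\cdots\partial_n\mu)_l$$
is carried by $L_t$. On this line we write $y_1=q^{2\sigma}w$, $y_2=q^{2\sigma}w^{-1}$ and $\Delta(Z)=\Delta(y_1,y_2,\kappa_2,\dots,\kappa_n)$. For non-zero reals $z,z'$, put $\zeta=q^{4\sigma}/(zz')$ and define
$$\Lambda_{z,z'}\big(y_1^py_2^{p'}-y_1^{p'}y_2^p\big)=\big(z^pz'^{p'}-z^{p'}z'^p\big)\,\frac{(q^2\zeta)^p-(q^2\zeta)^{p'}}{q^{2p}-q^{2p'}}\qquad(p\neq p').$$
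This is compatible with the relation $y_1y_2=q^{4\sigma}$. It thus defines a linear form on the Laurent polynomials in $w$ which change sign under $w\mapsto w^{-1}$. Finally, let $C_r=q^{r(r-1)}(q^2;q^2)_r$.

\begin{proposition}\label{moments}
For every polynomial function $f$ on $L_t$, we have
$$\nu(f)=C_n\,\Lambda_{\kappa_0,\kappa_1}\big(\Delta(Z)f\big).$$
\end{proposition}

\begin{proof}
The function $P_m=\prod_{i=0}^{m-1}Z(q^{2i}\kappa_0)$ has degree $m$ on $L_t$, so it suffices to treat $f=P_m$. Put $F(z_0,\dots,z_r;\omega)=\Delta(z_0,\dots,z_r)h_r(\omega)$. By \eqref{GT} we have $P_m=(x_0^m)^*x_0^m\prod_{i<m}c_0(s+i\eps_0)$ at a label $s$. Hence \eqref{row} gives
\begin{gather*}
\mu_l(P_m)=K_m\,F(\kappa_0,q^2\kappa_0,\dots,q^{2m}\kappa_0,\kappa_1,\dots,\kappa_n;\omega),\\
K_m=\frac{(q^2;q^2)_m\,\kappa_0^m\,(-q^{-2})^{nm}}{(q^{2n+2};q^2)_m\,\Delta(\kappa_0,\dots,q^{2m}\kappa_0)}.
\end{gather*}
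By antisymmetry, this holds for all $l\in(a+\Z)\times\Z^n$.

Let $S_j$ be the substitution which multiplies both $z_j$ and $\omega$ by $q^2$. With $\zeta=-q^{-2r}\omega^{-1}$, the $q$-binomial theorem reads
$$h_r(\omega)=C_r\sum_{p=0}^r\ \frac{\zeta^p}{\prod_{0\leq p'\leq r,\,p'\neq p}(1-q^{2(p'-p)})}.$$
The operator $1-S_j$ multiplies the monomial $z_0^{p_0}\cdots z_r^{p_r}\zeta^p$ by $1-q^{2(p_j-p)}$. Apply it to $F$ for all the variables but two, say $z$ and $z'$. In the expansion of $\Delta$, the exponents $p_0,\dots,p_r$ are a permutation of $0,\dots,r$. A term therefore survives only if $p$ is the exponent of $z$ or of $z'$, and then all factors of its denominator but one cancel. If $p,p'$ are these two exponents, the monomial receives the coefficient
$$\frac{\zeta^p}{1-q^{2(p'-p)}}+\frac{\zeta^{p'}}{1-q^{2(p-p')}}=\frac{(q^2\zeta)^p-(q^2\zeta)^{p'}}{q^{2p}-q^{2p'}}.$$
When $zz'\zeta=q^{4\sigma}$, the result is thus $C_r\Lambda_{z,z'}$ applied to $\Delta$, in which $z,z'$ are replaced by $y_1,y_2$.

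We take $r=n+m$, $z=q^{2m}\kappa_0$ and $z'=\kappa_1$, so that indeed $zz'\zeta=q^{4\sigma}$. The operators $1-S_j$ for the variables $\kappa_2,\dots,\kappa_n$ are $\partial_2,\dots,\partial_n$. Those for $\kappa_0,\dots,q^{2m-2}\kappa_0$ have no effect, because shifting a non-empty set of these variables makes two arguments of $\Delta$ equal. Therefore
$$\nu(P_m)=K_mC_{n+m}(-1)^{(n+1)m}\Delta(\kappa_0,\dots,q^{2m-2}\kappa_0)\,\Lambda_{q^{2m}\kappa_0,\kappa_1}\big(\Delta(Z)P_m\big).$$
The constant in front equals $C_n$, since
\begin{gather*}
\Delta(\kappa_0,\dots,q^{2m}\kappa_0)=(-\kappa_0)^mq^{m(m-1)}(q^2;q^2)_m\,\Delta(\kappa_0,\dots,q^{2m-2}\kappa_0),\\
C_{n+m}=q^{2nm+m(m-1)}(q^{2n+2};q^2)_m\,C_n.
\end{gather*}
Finally, the definition shows that $\Lambda_{z,z'}-\Lambda_{q^2z,z'}$ is the evaluation at $y_1=z$. As $P_m$ vanishes at $y_1=\kappa_0,\dots,q^{2m-2}\kappa_0$, we may replace $q^{2m}\kappa_0$ by $\kappa_0$.
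\end{proof}

For $0<\vartheta<\pi$, consider the positive continuous function
$$\Theta_\sigma(\vartheta)=\sum_{\tau\in\Z}\frac1{q^{2(\tau-\sigma)}+q^{2(\sigma-\tau)}-2\cos\vartheta}+\sum_{\tau\in a+\Z}\frac1{q^{2(\tau-\sigma)}+q^{2(\sigma-\tau)}+2\cos\vartheta}.$$

\begin{lemma}\label{nu}
The measure $\nu$ is the sum of
\begin{equation}\label{density}
\frac{C_n}{\pi}\,|\Delta(Z_{t,w})|\,\Theta_\sigma(\vartheta)\sin\vartheta\,d\vartheta\qquad(w=e^{i\vartheta},\ 0<\vartheta<\pi)
\end{equation}
and of point masses $\pm C_n\Delta(Z)$. These sit at the $Z$ for which one of $y_1,y_2$ equals $-q^{2\tau}$ (for $j=0$) or $q^{2\tau}$ (for $j=1$), where $\tau\in l_j+\Z$ satisfies
$$l_j\leq\tau<\sigma\qquad\text{or}\qquad\sigma<\tau<l_j.$$
\end{lemma}

\begin{proof}
Let $A_j=q^{-2\sigma}\kappa_j$. For $r\geq1$, the definition gives
$$\Lambda_{\kappa_0,\kappa_1}(w^r-w^{-r})=\sum_{j=0,1}(-1)^j\sum_{i\geq0}\Big((q^{2i}A_j)^r+(q^{2i+2}/A_j)^r\Big).$$
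For real $\xi\neq0$, the linear form $w^r-w^{-r}\mapsto\xi^r$ is
$$g\longmapsto\frac2\pi\int_0^\pi\frac{g(w)}{w-w^{-1}}\,\frac{\sin^2\vartheta\,d\vartheta}{\xi+\xi^{-1}-2\cos\vartheta}+\begin{cases}g(\xi)&\text{if }|\xi|>1,\\0&\text{otherwise.}\end{cases}$$
For $|\xi|\leq1$ this follows from the generating function and orthogonality of the Chebyshev polynomials. For $|\xi|>1$, write $\xi^r=\xi^{-r}+(\xi^r-\xi^{-r})$. Summing over $i$ and $j$, the kernels add up to $-\Theta_\sigma$. On the unit circle $\Delta(Z)/(w-w^{-1})=-|\Delta(Z)|/(2\sin\vartheta)$, so the integrals give \eqref{density}. The terms with $|\xi|>1$ give the listed point masses. A compactly supported measure is determined by its moments, so Proposition \ref{moments} concludes the proof.
\end{proof}

\subsection{The tempered dual}
We consider three families of pairs $(Z,\Gamma)$.
\begin{itemize}
\item The \emph{principal series} consist of $Z_{t,e^{i\vartheta}}$, for $0\leq\vartheta\leq\pi$, with its boxes contained in $\Gamma_t$. The only such box is $\Gamma_t$, except that it splits in two when $\vartheta=0$ and $\sigma\in\Z\setminus t$, or when $\vartheta=\pi$ and $\sigma\in a+\Z$.
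\item For the \emph{discrete series of the first kind}, $Z$ has cuts $\chi_0>\dots>\chi_n$ with sum $D$. They define $n+2$ intervals, and $\Gamma$ omits the two which are adjacent to a given $\chi_i$.
\item For the \emph{discrete series of the second kind}, $Z\in L_t$ has a negative cut $\tau\neq\sigma$. The box is $\{l\in\Gamma_t:l_0>\tau\}$ if $\tau>\sigma$, and $\{l\in\Gamma_t:l_0\leq\tau\}$ if $\tau<\sigma$.
\end{itemize}

\begin{theorem}\label{plancherel}
The measure $\mu_s$ is the sum of the measures \eqref{density}, over all $t$ with $s\in\Gamma_t$, and of the point masses $C_n|\Delta(Z)|$, over all discrete series $(Z,\Gamma)$ with $s\in\Gamma$. The tempered representations are therefore exactly the $\Pi(Z,\Gamma)$ in the three families above.
\end{theorem}

\begin{proof}
Call $Z$ integral if all its roots lie in $q^{2\Z}$. If $Z$ is not integral and has a box, then its cuts are the entries of a unique $t$. On the set of such $Z$, the measure $\mu_l$ vanishes for labels outside $\Gamma_t$. By \eqref{diff}, it does not depend on $l_1,\dots,l_n$ inside $\Gamma_t$. Taking $l_1>t_2$ in the definition of $\nu$, only the unshifted term survives. So $\mu_l=\nu$ on this set, and Lemma \ref{nu} gives the principal series and the discrete series of the second kind.

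There are countably many integral $Z$. Fix one, fix $l_0$, and let $m(l_1,\dots,l_n)=\mu_l(\{Z\})$. By \eqref{diff}, $m$ belongs to $\bigwedge^n\mathcal F$, where $\mathcal F$ is the span of the indicator functions of the intervals defined by $Z$.

Suppose that $Z$ has a multiple root. Then $\Delta(Z)=0$, so $\partial_2\cdots\partial_nm=0$ by Lemma \ref{nu}. Choose a basis $1,g_1,\dots,g_r$ of $\mathcal F$. The differences of the $g_i$ are linearly independent. Hence all coefficients of $m$ on tensors whose last $n-1$ factors differ from $1$ vanish. By antisymmetry, $m=0$.

Suppose now that $Z$ has cuts $\chi_0>\dots>\chi_n$. Number its intervals $0,\dots,n+1$ from the top, and regard them as the vertices of a path in which the edge $\chi_p$ joins $p$ and $p+1$. Let $m_{ij}$, for $i<j$, be the value of $m$ on the box which omits the intervals $i$ and $j$. Thus $m$ is the sum of the $m_{ij}$ times the wedge product of the other $n$ indicator functions.

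Let $t$ consist of all cuts but $\chi_p$ and $\chi_{p'}$, where $p<p'$, and let $l_1$ lie in the interval $c$. Removing these two edges splits the path into three segments. Apply $\partial_2\cdots\partial_n$ to the wedge product indexed by $(i,j)$ and evaluate at $(l_1,t)$. Up to sign, we get the determinant whose columns are the incidence vectors of the edges in $t$ and the basis vectors of the vertices $i,j,c$. It is $\pm1$ if $i,j,c$ lie in three different segments, and $0$ otherwise. On the other hand, by Lemma \ref{nu}, $\nu(\{Z\})$ is $0$ if $c$ lies in the middle segment and $\pm C_n\Delta(Z)$ otherwise.

Taking $c$ in the middle segment, we get
$$\sum_{i\leq p,\ j>p'}\pm m_{ij}=0\qquad(0\leq p<p'\leq n).$$
By descending induction on $j-i$, it follows that $m_{ij}=0$ for $j\geq i+2$. Now take $p'=p+1$. With $c$ in the last segment we get $m_{p,p+1}=\pm C_n\Delta(Z)$, and with $c$ in the first we get $m_{p+1,p+2}=\pm C_n\Delta(Z)$. Since $\mu_s$ is positive, these are the asserted masses.
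\end{proof}

\begin{remark}\label{characters}
For $s\in\Gamma_t$, the support of $\mu_s$ is Zariski dense in $L_t$. So every point of $L_t$ defines a character of $1_s\cR_q1_s$, and Proposition \ref{irreps} describes the whole unitary dual. We make it explicit in Proposition \ref{complementary}. For $n=1$ and $a=0$, the list in Theorem \ref{plancherel} is the one used in \cite{GE}.
\end{remark}

\section{The Mackey analogy for $q$-deformed $\mathrm{SU}(n,1)$}

\subsection{The continuous field and the embedding}
Let $S$ be the disjoint union, over all blocks, of the segments $\{t\}\times[0,\pi]$ and of one point for each discrete series. To $\varsigma\in S$ we attach the set $\Gamma_\varsigma$, which is $\Gamma_t$ or the box of the discrete series. The formula of Proposition \ref{irreps} defines a representation $\Pi^q_\varsigma$ of $\cR_q$ on $\ell^2(\Gamma_\varsigma)$. It is irreducible, except at the endpoints where $\Gamma_t$ splits.

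Let $\fA$ be the C*-algebra of norm-continuous families of compact operators on the spaces $\ell^2(\Gamma_\varsigma)$ which vanish at infinity on $S$ and preserve these splittings. It does not depend on $q$.

\begin{proposition}\label{fourier}
The family $\Pi^q=(\Pi^q_\varsigma)$ is an isomorphism $C^*_r(\cR_q)\to\fA$.
\end{proposition}

\begin{proof}
A label $s$ lies in finitely many $\Gamma_t$. It also lies in finitely many discrete series, since on the support of $\mu_s$ the roots of $Z$ stay in a compact subset of $\C^\times$. So $\Pi^q$ sends the generators into $\fA$. By Theorem \ref{plancherel} it is isometric, and the irreducible representations of $\fA$ pull back to irreducible and pairwise inequivalent representations. As $\fA$ is liminal, $\Pi^q$ is onto by the Stone--Weierstrass theorem \cite[11.1.6]{Dixmier}.
\end{proof}

As $q\to1$, the numbers $p_j(s,Z_{t,e^{i\vartheta}})$ converge uniformly in $\vartheta$ to
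\begin{equation}\label{limit}
p_0=\cos^2\frac\vartheta2,\qquad p_j=\sin^2\frac\vartheta2\ \frac{\prod_{i=2}^n(l_j-t_i)}{\prod_{1\leq i\leq n,\,i\neq j}(l_j-l_i+1)}\quad(j\geq1).
\end{equation}
For a discrete series with box in $\Gamma_t$ and $Z\in L_t$, the same formulas hold with $\vartheta=0$ for the first kind and $\vartheta=\pi$ for the second. Accordingly, we say that a tempered representation \emph{lies over} $\vartheta\in[0,\pi]$. It follows that $\Pi^q(x_j(s))$ depends continuously on $q$ and has a limit $\Pi^1(x_j(s))\in\fA$. Let $\mathfrak J\subset\fA$ be the ideal of families which vanish at all endpoints and all discrete points of $S$.

\begin{lemma}\label{classical}
These limits define an embedding $\Pi^1:C^*(\cR_1)\to\fA$, whose image $\fA_1$ contains $\mathfrak J$. The quotient $\fA_1/\mathfrak J$ is a direct sum of algebras of compact operators. Its irreducible representations are, in each block:
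\begin{itemize}
\item over $0$, one for each $l'=(l_1>\dots>l_n)$, acting on the labels with these last $n$ coordinates;
\item over $\pi$, one for each pair $(t,l_0)$, acting on the labels in $\Gamma_t$ with this first coordinate.
\end{itemize}
\end{lemma}

\begin{proof}
For $q=1$, the entries of $Y_k$ are the coordinate functions of the unit sphere of $V$. So $1_{s'}\cR_11_s$ is the space of polynomial maps from the sphere to $\Hom(E_\beta,E_{\beta'})$ which are equivariant under $K'=\mathrm U(1)\times\mathrm U(n)$. Each block of $C^*(\cR_1)$ is thus Morita equivalent to $C(S^{2n+1})\rtimes K'$, and its level $0$ corner is full.

The $K'$-orbits are those of the vectors $\cos(\vartheta/2)\xi+\sin(\vartheta/2)\xi'$, where $\xi$ and $\xi'$ are unit vectors in the two summands of $V$. The stabilizer is $\mathrm U(n)$ for $\vartheta=0$, it is $\mathrm U(n-1)$ for $0<\vartheta<\pi$, and it is $\mathrm U(1)\times\mathrm U(n-1)$ for $\vartheta=\pi$. The irreducible representations of the crossed product are induced from the stabilizers \cite{Williams}, which gives the stated list at the two ends.

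At any $\vartheta$, induce the representation of $\mathrm U(n-1)$ with highest weight $(t_2+1,\dots,t_n+n-1)$. By the branching rule, the result contains each label of $\Gamma_t$ once and no other. The operator $x_0$ has modulus $\cos(\vartheta/2)$. For $j\geq1$ we have
$$|x_j|^2=\sin^2\frac\vartheta2\cdot\frac{\dim E_\beta}{\dim E_{\beta+\eps_j}}\cdot\frac{\prod_{i=2}^n(l_j-t_i)}{\prod_{1\leq i\leq n,\,i\neq j}(l_j-l_i)}.$$
The last factor is the classical squared Clebsch--Gordan coefficient for tensoring with the $\mathrm U(n-1)$-fixed unit vector of $\C^n$ \cite[Chapter 18]{VK}. By Weyl's dimension formula, these moduli are those of \eqref{limit}. Relation (b) holds for $q=1$ too, so the phases can be removed as before. The induced representation is therefore $\Pi^1_{t,\vartheta}$.

These representations form a faithful family, and for discrete $\varsigma$, $\Pi^1_\varsigma$ is a subrepresentation of one of them with $\vartheta\in\{0,\pi\}$. So $\Pi^1$ is an embedding. It maps the ideal corresponding to $0<\vartheta<\pi$ into $\mathfrak J$, and onto it by the Stone--Weierstrass theorem.
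\end{proof}

Now keep only the labels of level $0$, each with multiplicity $\dim E_\beta$. By \eqref{level0}, this turns $\fA$ into $C^*_{q,r}(G)$ and $\fA_1$ into $C^*(G_0^\star)$. The inclusion $\fA_1\subset\fA$ becomes an embedding
$$\alpha:C^*(G_0^\star)\hookrightarrow C^*_{q,r}(G).$$
The algebra of continuous maps $(0,1]\to\fA$ whose value at $1$ lies in $\fA_1$ contains the sections $q\mapsto\Pi^q(x_j(s))$, and these generate every fiber. We have proved the following.

\begin{theorem}\label{field}
There is a unique continuous field of C*-algebras over $(0,1]$, with fibers $C^*_{q,r}(G)$ for $q<1$ and $C^*(G_0^\star)$ for $q=1$, in which the matrix units of $R_q(K)$ and the blocks $x_i^*x_j$ of $Y_0Y_0^*$ are continuous sections. It is isomorphic to the mapping cone field of $\alpha$. In particular, the isomorphism class of $C^*_{q,r}(G)$ does not depend on $q\in(0,1)$.
\end{theorem}

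\subsection{The Mackey bijection}
We give a \emph{height} to each irreducible representation $\rho$ of $\fA_1/\mathfrak J$. For $\rho=(t,l_0)$ it is $|l_0-\sigma-\frac12|$. For $\rho=l'$ it is
$$N(l')=\sum_{j=1}^n(l_j-j)^2+\Big(D-\sum_{j=1}^nl_j\Big)^2,$$
which is Vogan's norm of the corresponding $K$-type, up to a constant. For a fixed block (over $0$) or a fixed $t$ (over $\pi$), only finitely many $\rho$ have height below a given bound. Observe that $\partial N/\partial l_j=2g_j$, where
$$g_j=l_j-j-\Big(D-\sum_{i=1}^nl_i\Big),\qquad g_j-g_{j+1}\geq2.$$

\begin{lemma}\label{minimal}
Each tempered representation over $0$ or $\pi$ restricts to $\fA_1$ as a multiplicity-free sum, in which a unique summand has minimal height. Every irreducible representation $\rho$ of $\fA_1/\mathfrak J$ is this summand for exactly one tempered representation $\Pi_\rho$.
\end{lemma}

\begin{proof}
By \eqref{limit}, the summands are the $\rho$ whose labels lie in the box. Over $\pi$, let $\rho=(t,l_0)$. If $l_0>\sigma+1$ or $l_0<\sigma$, we take for $\Pi_\rho$ the discrete series with $\tau=l_0-1$ or $\tau=l_0$ respectively. Otherwise we take the constituent of $\Pi^q_{t,\pi}$ containing $l_0$. Each tempered representation over $\pi$ is obtained once, from the value of $l_0$ in its box which is nearest to $\sigma+\frac12$.

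Over $0$, let $\rho=l'$ and let $i$ be the number of positive $g_j$. Suppose first that no $g_j$ is zero. Put
$$(\chi_0,\dots,\chi_n)=\Big(l_1-1,\dots,l_i-1,\ D-\sum_{j=1}^nl_j+i,\ l_{i+1},\dots,l_n\Big).$$
Then $\chi_{i-1}-\chi_i=g_i-1\geq0$ and $\chi_i-\chi_{i+1}=-g_{i+1}-1\geq0$ whenever these are defined, and the other consecutive differences are positive. Let $\Pi_\rho$ be given by the polynomial with roots $q^{2\chi_j}$ and by its box containing $l'$.
\begin{itemize}
\item If all $\chi_j$ are distinct, it is the discrete series attached to $\chi$ and $i$.
\item If there is one equality, it is one of the two halves of some $\Pi^q_{t,0}$ with $\sigma=\chi_i\notin t$.
\item If there are two equalities, it is some $\Pi^q_{t,0}$ with $\sigma=\chi_i\in t$.
\end{itemize}
Suppose next that $g_{i+1}=0$. We take $\Pi_\rho=\Pi^q_{t,0}$ with $t=(l_1-1,\dots,l_i-1,l_{i+2},\dots,l_n)$, so that $\sigma=l_{i+1}-\frac12\notin\Z$.

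Reading these formulas backwards shows that every tempered representation over $0$ is obtained. In all cases, $l_j$ is the least element of its interval if $g_j>0$ and the greatest if $g_j<0$. As $N$ is strictly convex, $l'$ is its unique minimum on the box.
\end{proof}

\begin{theorem}\label{bijection}
There is a unique bijection $\mathcal M$ from the spectrum of $C^*_{q,r}(G)$ onto that of $C^*(G_0^\star)$ such that $\mathcal M(\Pi)$ is contained in $\Pi\circ\alpha$ for all $\Pi$. It is continuous, and its inverse is not.
\end{theorem}

\begin{proof}
We may work with $\fA_1\subset\fA$. For $0<\vartheta<\pi$ we must have $\mathcal M(\Pi^q_{t,\vartheta})=\Pi^1_{t,\vartheta}$. Setting $\mathcal M(\Pi_\rho)=\rho$ completes this to a bijection with the required property. A given $\rho$ is contained only in $\Pi_\rho$ and in some $\Pi_{\rho'}$ with $\rho'$ of smaller height. Uniqueness follows by induction on the height.

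Let $X$ be a subset of the spectrum of $\fA$ and $\Pi\in\overline X\setminus X$. Then $\Pi$ is a constituent of some $\Pi^q_{t,\vartheta}$, where $\vartheta$ is a limit of points $\vartheta_i\in(0,\pi)$ with $\Pi^q_{t,\vartheta_i}\in X$. So $\mathcal M(\Pi)$ is contained in $\Pi^1_{t,\vartheta}$, and thus lies in the closure of the $\Pi^1_{t,\vartheta_i}$. This proves continuity. The discrete series are isolated, whereas the spectrum of $\fA_1$ has no isolated point. Hence the inverse is not continuous.
\end{proof}

\subsection{The Connes--Kasparov isomorphism}
By Theorem \ref{field}, the map in K-theory obtained by deforming from the fiber at $1$ to the fiber at $q$ is the one induced by $\alpha$.

\begin{theorem}\label{CK}
The embedding $\alpha$ is a KK-equivalence. Consequently
$$\mathrm K_0(C^*_{q,r}(G))\cong R(K)^{n+1},\qquad\mathrm K_1(C^*_{q,r}(G))=0,$$
where $R(K)$ is the representation ring of $K$.
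\end{theorem}

\begin{proof}
Both $\fA_1/\mathfrak J$ and $\fA/\mathfrak J$ are direct sums of algebras of compact operators. Their $\mathrm K_1$-groups vanish, and their $\mathrm K_0$-groups are free on the $\rho$ and the $\Pi_\rho$ respectively. The inclusion sends $\rho$ to the sum of the tempered representations which contain it. By Lemma \ref{minimal}, this is $\Pi_\rho$ plus finitely many $\Pi_{\rho'}$ with $\rho'$ of smaller height. Such a unitriangular map is bijective.

The six-term sequences for the common ideal $\mathfrak J$ and the five lemma now show that $\fA_1\subset\fA$ induces an isomorphism in K-theory. The same is then true of $\alpha$. These algebras are separable and of type I, so $\alpha$ is a KK-equivalence by the universal coefficient theorem \cite{RS}. Finally, the K-theory of $C^*(G_0^\star)$ is the $K$-equivariant K-theory of the projective space of $V$. It is free of rank $n+1$ over $R(K)$ and concentrated in degree $0$ \cite{Segal}.
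\end{proof}

\subsection{The maximal C*-algebra}
For each $t$, choose a label $s_t\in\Gamma_t$ each of whose coordinates is as near as possible to $\sigma+\frac12$. We extend $N$ to labels by ignoring $l_0$. By the proof of Lemma \ref{minimal}, the minima of $N$ on $\Gamma_t$ are the points whose last $n$ coordinates have this nearness property, and any such minimum determines $t$. Put
$$r_+(t)=\operatorname{dist}(\sigma,\Z\setminus t),\qquad r_-(t)=\operatorname{dist}(\sigma,a+\Z).$$

\begin{proposition}\label{complementary}
The non-tempered irreducible representations of $C^*(\cR_q)$ are, without repetition, the $\Pi(Z_{t,w},\Gamma)$ where
$$w=\pm q^{-2r},\qquad0<r\leq r_\pm(t),$$
and $\Gamma$ is the box containing $s_t$.
\end{proposition}

\begin{proof}
Let $\Pi(Z,\Gamma)$ be non-tempered, and let $l'$ minimize $N$ on $\Gamma$. We have $N(l'\pm\eps_j)-N(l')=2\pm2g_j$. So $l_j-1$ is a cut if $g_j\geq2$, and $l_j$ is a cut if $g_j\leq-2$. If $g_i=1$ and $g_{i+1}=-1$, then $l_{i+1}=l_i-1$ is a cut as well.

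If all $|g_j|\geq2$, these $n$ cuts determine $Z$, and our representation is the discrete series $\Pi_{l'}$, which is excluded. So $\Pi_{l'}$ is a constituent of some $\Pi^q_{t,0}$, and the cuts just found are the entries of $t$. Thus $Z=Z_{t,w}$ and $\Gamma\subset\Gamma_t$. Since the representation is not a principal series, we can take $w=\pm q^{-2r}$ with $r>0$.

We claim that $s_t\in\Gamma$. If $w>0$, there is no negative cut. When $l'$ is one of two minima on $\Gamma_t$, they are not separated, because $\sigma$ is then not a cut. If $w<0$, every box of $Z$ which does not contain $s_t$ is a discrete series. This proves the claim. Also $t$ is unique, being determined by the minima of $N$ on $\Gamma$.

Conversely, let $w=\pm q^{-2r}$ with $r>0$, and let $\Gamma$ be the box of $Z_{t,w}$ containing $s_t$. This pair is not in the list of Theorem \ref{plancherel}: for $w>0$ this follows from Lemma \ref{minimal}, and for $w<0$ from the definition of the list. By \eqref{sign}, an arrow of $\Gamma$ has $p_j<0$ exactly when $|l_j-\sigma|<r$, with $j\geq1$ if $w>0$ and $j=0$ if $w<0$. The new cuts can only be at $\sigma\pm r$. So, by the choice of $s_t$, every $\tau$ with $|\tau-\sigma|<r$ in $\Z\setminus t$ (if $w>0$) or in $a+\Z$ (if $w<0$) is the value of $l_j$ on such an arrow. By Proposition \ref{irreps} and Remark \ref{characters}, the representation exists exactly when $r\leq r_\pm(t)$.
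\end{proof}

\begin{theorem}\label{Kamenable}
The quotient map $C^*_q(G)\to C^*_{q,r}(G)$ is a KK-equivalence.
\end{theorem}

\begin{proof}
Both algebras are separable and liminal. By Morita equivalence and \cite{RS}, it suffices to show that, in each block, the kernel $\mathfrak N$ of $C^*(\cR_q)\to C^*_r(\cR_q)$ has trivial K-theory.

Enumerate the sequences $t$ as $t^1,t^2,\dots$ so that $N(s_{t^i})$ is non-decreasing. Let $\mathfrak N_i$ be the closed ideal of $\mathfrak N$ generated by the $1_{s_{t^j}}\mathfrak N$ with $j\leq i$. For $j<i$ we have $s_{t^j}\notin\Gamma_{t^i}$, since otherwise $s_{t^j}$ would minimize $N$ on $\Gamma_{t^i}$ and force $t^j=t^i$. Hence the irreducible representations of $\mathfrak N_i/\mathfrak N_{i-1}$ are those of Proposition \ref{complementary} with $t=t^i$.

This subquotient is Morita equivalent to its corner at $s_{t^i}$, which is commutative and generated by the coefficients of $Z$. The spectrum of the corner is the subset of $L_{t^i}$ given by $0<r\leq r_\pm(t^i)$, a disjoint union of at most two half-open intervals. So the corner is contractible. Thus every $\mathfrak N_i$ has trivial K-theory, and so does $\mathfrak N$, which is the closure of their union.
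\end{proof}

\end{document}
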